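# Universal wave breaking and sharp lifespan for the regularized Saint-Venant equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Pego and Pu constructed small-energy solutions of the regularized Saint-Venant system whose derivatives blow up. We prove that *every* nonconstant small-energy solution blows up. It suffices that the energy per unit length be small, and the result also covers periodic and almost periodic data. More precisely, a small global classical solution is either constant or an expansion between two different end states. We also determine the exact blow-up rate and the leading asymptotics of the lifespan.

## 1. Introduction

The regularized Saint-Venant system of Clamond and Dutykh [CD] is

$$
\begin{gathered}
h_t+(hu)_x=0,\qquad (hu)_t+\left(hu^2+\tfrac12gh^2+\varepsilon S\right)_x=0,\\
S=h^3(u_x^2-u_{tx}-uu_{xx})-gh^2\left(hh_{xx}+\tfrac12h_x^2\right).
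\end{gathered}\tag{1}
$$

Write $R_\pm=u\pm2\sqrt{gh}$ and $P_\pm=\partial_xR_\pm$.

### Known results

Liu, Pego and Pu [LPP] proved local well-posedness for $H^s$ perturbations of a constant state, $s>3/2$. Their main theorem says that **there exist** smooth data of arbitrarily small energy for which $\inf_xP_+\to-\infty$ in finite time while $P_-$ stays bounded. For these data, $\inf_x P_+$ starts below a large negative threshold.

Guelmame, Clamond and Junca [GCJ] improved the continuation criterion. Guelmame [G] studied the blow-up scenario for related modified Serre–Green–Naghdi systems. Kim, Kwon and Shim [KKS] proved asymptotically self-similar blow-up for (1), with sharp $C^{3/5}$ regularity, for data close to a very steep Hunter–Saxton profile.

The blow-up constructions for (1) thus start from data that are already steep. To my knowledge, it was not known whether a gentle wave of small amplitude must break. For such a wave, the nonlocal term in the equation for $P_\pm$ is as large as the Riccati term and has no sign.

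Results for general small data are known in two simpler settings. For $\varepsilon=0$ there is no nonlocal term, and they go back to Lax [L] and John [J]. For the scalar regularized Burgers equation the nonlocal term has a favourable sign, and all nonzero smooth decaying solutions break [Y, GJCP].

### Setting

Fix a constant state $(h_\star,u_\star)$. Make a Galilean transformation, and measure depth in units of $h_\star$, velocity in units of $\sqrt{gh_\star}$, and length in units of $\sqrt\varepsilon\,h_\star$. Then $g=\varepsilon=h_\star=1$ and $u_\star=0$. Eliminating $u_{tx}$ from $S$ gives

$$
h_t+(hu)_x=0,\qquad u_t+uu_x+h_x+\frac{S_x}{h}=0,\qquad
S-h^3\Big(\frac{S_x}h\Big)_x=\psi:=2h^3u_x^2-\tfrac12h^2h_x^2. \tag{2}
$$

A *classical solution* on $[0,T)$ is a solution of (2) such that:

- $(h,u)\in C^1(\mathbb R\times[0,T))$, $h>0$, and $S(\cdot,t)$ is bounded for each $t$;
- $h,1/h,u,h_x,u_x$ are bounded on every strip $\mathbb R\times[0,T']$ with $T'<T$.

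We call it *maximal* if $T=\infty$ or $(h_x,u_x)$ is unbounded on $\mathbb R\times[0,T)$.

The only result we import is the following [LPP, §§3–4]. Data with $(h-1,u)\in H^s$, $s>3/2$, and $\inf h>0$ generate a unique solution in $C([0,T);H^s)\cap C^1([0,T);H^{s-1})$. If its lifespan $T$ is finite, then $(h_x,u_x)$ is unbounded or $h$ is not bounded away from zero.

These solutions are maximal classical solutions. Indeed, they satisfy $u_t+uu_x+h_x+f=0$, where $f\in H^s$ solves $hf-(h^3f_x)_x=\psi_x$. Thus (2) holds with $S=\psi+h^3f_x$. Also $(\partial_t+u\partial_x)\log h=-u_x$, so $h$ cannot approach zero in finite time while $u_x$ is bounded.

We measure the data by the energy per unit length:

$$
\mathcal E=\tfrac12\left(hu^2+(h-1)^2+h^3u_x^2+h^2h_x^2\right),\qquad
\delta^2=\sup_{a\in\mathbb R}\int_a^{a+1}\mathcal E(x,0)\,dx .
$$

In the original variables $\delta^2\le E_\star/(g\sqrt\varepsilon\,h_\star^3)$, where $E_\star$ is the total relative energy used in [LPP]. Small $\delta$ allows arbitrarily large or small slopes, and infinite total energy.

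### New results

**Theorem 1.** There are absolute constants $\delta_0,C>0$ such that every maximal classical solution on $[0,T)$ with $\delta\le\delta_0$ has the following properties.

**(a)** For $0<t<T$, with the convention $1/\infty=0$,
$$
\sup_a\int_a^{a+1}\mathcal E(x,t)\,dx\le C\delta^{2/3},\qquad
\|(h_x,u_x)(t)\|_\infty\le \frac Ct+\frac C{T-t}.
$$

**(b)** If $T=\infty$ and the solution is not constant, then the initial data have limits at $-\infty$ and $+\infty$. These two states are different, and $R_\pm(-\infty,0)\le R_\pm(+\infty,0)$ for both signs.

**(c)** If $T<\infty$, then $P_+$ and $P_-$ are bounded above. Each of them is either bounded or satisfies
$$
\lim_{t\uparrow T}\,(T-t)\inf_xP_\pm(x,t)=-\frac83,
$$
and at least one satisfies this limit.

Part (b) and the symmetry $(t,u)\mapsto(-t,-u)$ immediately give the main consequence.

**Corollary 2.** Every nonzero datum $(h-1,u)\in H^s(\mathbb R)$, $s>3/2$, with $\delta\le\delta_0$ blows up in finite time, both forward and backward. In particular this holds whenever
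$$0<E_\star\le\delta_0^2\,g\sqrt\varepsilon\,h_\star^3 .$$
No nonconstant periodic or almost periodic datum with $\delta\le\delta_0$ has a global classical solution.

To describe the lifespan, let $C_b$ be the space of bounded continuous functions on $\mathbb R$, with supremum norm $\|\cdot\|$. For $q,f\in C_b$ put
$$
\mathcal K_qf(\xi)=\frac12\int_{\mathbb R}\exp\Big(-\Big|\int_\xi^\zeta e^{q}\Big|\Big)f(\zeta)e^{q(\zeta)}\,d\zeta .
$$
Let $\mathcal T[p_0]\in(0,\infty]$ be the lifespan of the following ODE in $C_b\times C_b$:
$$
\dot p=-\tfrac38\left(p^2+\mathcal K_q(p^2)\right),\qquad \dot q=\tfrac34p,\qquad (p,q)(0)=(p_0,0). \tag{3}
$$
This is the Lagrangian form of the regularized Burgers equation
$$v_t+vv_x+\tfrac12\partial_xK*(v_x^2)=0,\qquad K(x)=\tfrac12e^{-|x|},$$
with $p=\frac43v_x$ and $e^q$ the Jacobian of the flow.

**Theorem 3.** There is an absolute constant $\beta>0$ with the following property. In the setting of Theorem 1, put
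$$p_0^\pm=(u_x\pm h_x)(\cdot,0),\qquad T_\pm=\mathcal T[p_0^\pm],\qquad M_0=\max_\pm\|p_0^\pm\|.$$
Then
$$
\left|\frac1T-\frac1{\min(T_+,T_-)}\right|\le C\delta^\beta M_0 .
$$
If $1/T_+-1/T_->C\delta^\beta M_0$, then $T<\infty$ and $P_-$ stays bounded. The same holds with the signs exchanged.

We check in §7 that
$$
\mathcal T[\alpha p_0]=\alpha^{-1}\mathcal T[p_0]\quad(\alpha>0),\qquad
-\tfrac38\inf p_0\le\frac1{\mathcal T[p_0]}\le\tfrac34\|p_0\|, \tag{4}
$$
and that $\mathcal T[p_0]<\infty$ if $p_0\not\equiv0$ and $p_0\le0$ somewhere. This gives three consequences.

1. **Sharp lifespan.** For data $(1+\alpha\eta_0,\alpha u_0)$ with $0\ne(\eta_0,u_0)\in H^s$, the lifespan $T_\alpha$ satisfies
$$\alpha T_\alpha=\min_\pm\mathcal T[u_0'\pm\eta_0']+O(\alpha^\beta)\qquad(\alpha\downarrow0),$$
and the minimum is finite. So the lower bound $T_\alpha\gtrsim1/\alpha$ of [LPP] is sharp for every profile.

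2. **The theorem of [LPP] is a special case.** Take $\eta_0=u_0\in C_c^\infty\setminus\{0\}$ and $\alpha$ small. Then $P_+$ blows up and $P_-$ stays bounded.

3. **Some pure rarefactions break.** Take $\eta_0=0$ and $u_0$ smooth, nondecreasing and nonconstant, with $u_0'$ compactly supported. For small $\alpha$ there is no global classical solution, although the data contain no compression.

I do not treat data of large amplitude, and I do not decide whether the exceptional case in Theorem 1(b) occurs.

### Method

The main new ingredient is Lemma 6. It corrects $hP_\pm$ by explicit quadratic terms, in the spirit of Shatah's normal forms [S], and removes every quadratic interaction between the two wave families. The remaining quadratic terms have a sign. The error is relatively small as soon as the local energy is small, however large the slope is.

The Riccati equations (7) are equivalent to those of [LPP]. The integrating factor in (8) is of the type used in [L]. Comparing the largest and smallest slopes, as in §4, follows the scalar argument of [GJCP]. The energy-flux bound in §6 adapts an idea from [GHZ] and [G].

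## 2. Mass coordinates

Define $m(x,t)$ by $dm=h\,dx-hu\,dt$ and $m(0,0)=0$. From now on functions depend on $(m,t)$, the derivative $\partial_t$ is taken at fixed $m$, and convolutions are in $m$. Put
$$
\eta=h-1,\qquad c=h^{3/2},\qquad \partial_\pm=\partial_t\pm c\,\partial_m,\qquad A=hP_+,\qquad B=hP_- .
$$
Since $\partial_x=h\partial_m$, system (2) becomes
$$
h_t=-h^2u_m,\qquad u_t+\left(\tfrac12h^2+S\right)_m=0,\qquad
S-h^4S_{mm}=\psi=\tfrac h8\left(3A^2+10AB+3B^2\right). \tag{5}
$$
By the maximum principle, the bounded solution $S$ of the last equation is unique and satisfies $\|S\|\le\|\psi\|$. Hence $S,S_m,S_{mm}$ are bounded on strips. By Arzelà–Ascoli and uniqueness, they are continuous in $(m,t)$.

We have $A=-h_t+ch_m$ and $B=-h_t-ch_m$. Direct computation gives
$$
\begin{gathered}
\partial_+h=-B,\qquad \partial_-h=-A,\qquad c_m=\frac{3(A-B)}{4h},\\
\partial_mR_+=\frac A{h^2},\qquad \partial_mR_-=\frac B{h^2},\qquad \partial_\pm R_\pm=-S_m .
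\end{gathered}\tag{6}
$$
The reflection $(m,u)\mapsto(-m,-u)$ preserves (5) and exchanges the two families. We therefore usually treat only the $+$ family.

Let $X_\pm(\xi,t)$ solve $\partial_tX_\pm=\pm c(X_\pm,t)$ with $X_\pm(\xi,0)=m(\xi,0)$. Thus the label $\xi$ is the initial Eulerian position. The maps $X_\pm(\cdot,t)$ are increasing $C^1$ diffeomorphisms of $\mathbb R$, and $J_\pm=\partial_\xi X_\pm$ satisfies $\partial_t\log J_\pm=\pm c_m$.

Integrate $\partial_+R_+=-S_m$ along $X_+$ and differentiate in $\xi$. This gives $\frac d{dt}(J_+A/h^2)=-J_+S_{mm}$ along $X_+$. So $A$ is $C^1$ along these curves, and
$$\partial_+A=-c_mA-\frac{2AB}h+\frac{\psi-S}{h^2}.$$
Substituting for $c_m$ and $\psi$, and using the reflection, we obtain
$$
\partial_+A=\frac{3(B^2-A^2)}{8h}-\frac S{h^2},\qquad
\partial_-B=\frac{3(A^2-B^2)}{8h}-\frac S{h^2}. \tag{7}
$$
Also, evaluating along $X_\pm$,
$$
Q_\pm:=\log\left(h^{-3/4}J_\pm\right)\quad\text{satisfies}\quad \dot Q_+=\frac{3A}{4h},\qquad \dot Q_-=\frac{3B}{4h}. \tag{8}
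$$

Suppose that $f$ and its derivative $\partial_\pm f$ along characteristics are continuous. The change of variables $m=X_\pm(\xi,t)$ shows that $f_t\pm(cf)_m=\partial_\pm f\pm c_mf$ in distributions. Thus
$$
\begin{aligned}
(A^2)_t+(cA^2)_m&=\frac{3AB(B-A)}{4h}-\frac{2AS}{h^2},\\
(B^2)_t-(cB^2)_m&=\frac{3AB(A-B)}{4h}-\frac{2BS}{h^2}.
\end{aligned}\tag{9}
$$
For any constant state $(\bar h,\bar u)$, equations (5) and (9) give $\bar e_t+\bar\jmath_m=0$, where
$$
\begin{aligned}
\bar e&=\frac{(u-\bar u)^2}2+\frac{(h-\bar h)^2}{2h}+\frac{A^2+B^2}4,\\
\bar\jmath&=(u-\bar u)\Big(\frac{h^2-\bar h^2}2+S\Big)+\frac{c(A^2-B^2)}4 .
\end{aligned}
$$
All densities, fluxes and sources here are continuous and bounded on strips. So the integral forms of these balance laws are valid.

Write $e$ for $\bar e$ when $(\bar h,\bar u)=(1,0)$. At fixed time, $e\,dm=\mathcal E\,dx$. Define
$$
[f]=\sup_a\int_a^{a+1}|f|\,dm,\qquad d(t)=[e(\cdot,t)]^{1/2},\qquad M(t)=\max(\|A(t)\|,\|B(t)\|).
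$$
The function $d$ is continuous, because the energy flux is bounded on strips.

Every unit interval contains a point where $e\le d^2$. Moreover $(h^{5/2})_m=\frac54(A-B)$ and $u_m=(A+B)/(2h^2)$. Hence, when $d$ is small,
$$
\|\eta\|+\|u\|+[A]+[B]\le Cd,\qquad [A^2+B^2]\le C\min(d^2,\,dM,\,M^2). \tag{10}
$$
In the same way, using $(h^2)_x=2hh_x$, small Eulerian local energy forces $h$ to be close to $1$. So $d(t)^2$ and $\sup_a\int_a^{a+1}\mathcal E(x,t)\,dx$ are comparable whenever either is small. In particular $d(0)\le C\delta$.

## 3. Local energy and the normal form

Throughout this section we assume
$$
d(t)\le\sigma\le\sigma_0\qquad\text{for }0\le t<T', \tag{H}
$$
where $T'\le T$ and $\sigma_0$ is a sufficiently small absolute constant. Constants in $C$ and $O(\cdot)$ are absolute unless stated otherwise. We repeatedly use
$$\|K*f\|+\|K'*f\|\le C[f],\qquad \partial_m(K'*f)=K*f-f .$$

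**Lemma 4.** We have $\|S\|+\|S_m\|\le C[A^2+B^2]$ and
$$
S=\tfrac18K*(3A^2+10AB+3B^2)+O(\sigma M^2).
$$
If $w(m)=e^{-|m-a|/L}$ with $L\ge2$, then $\int w|S|\,dm\le C\int w(A^2+B^2)\,dm$.

*Proof.* Since $S$ is bounded, (5) gives
$$S=K*\left(h^{-4}\psi+(1-h^{-4})S\right).$$
By (10), $1-h^{-4}=O(\sigma)$, so the last term can be absorbed in the supremum norm. This bounds $S$. The bound for $S_m$ and the expansion then follow from the same formula. Since $K*w\le2w$, the last term can also be absorbed in $L^1(w\,dm)$. ∎

**Lemma 5.** Let $s,t\in[0,T')$, in either order. Let $L\ge\max(2,|t-s|)$, let $w=e^{-|m-a|/L}$, and suppose $|\bar h-1|,|\bar u|\le\frac12$. Then
$$
\int w\,\bar e(m,t)\,dm\le C\int w\,\bar e(m,s)\,dm .
$$
In particular, $d(t)\le C(1+|t-s|)^{1/2}d(s)$.

*Proof.* We have $|\bar\jmath|\le C(\bar e+|S|)$ and $|w'|\le w/L$. By Lemma 4,
$$\Big|\frac d{dt}\int w\bar e\,dm\Big|=\Big|\int w'\bar\jmath\,dm\Big|\le\frac CL\int w\bar e\,dm .$$
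Apply Gronwall's inequality. For the last claim, take $L=2+|t-s|$ and use $\int we\,dm\le CLd^2$. ∎

**Lemma 6 (normal form).** Define
$$
Z_+=A+\tfrac3{16}K'*(B^2)-\tfrac54K*(\eta A),\qquad
Z_-=B-\tfrac3{16}K'*(A^2)-\tfrac54K*(\eta B).
$$
Then $Z_+=A+O(\sigma M)$, $Z_-=B+O(\sigma M)$, and
$$
\partial_\pm Z_\pm=-\tfrac38\left(Z_\pm^2+K*(Z_\pm^2)\right)+O(\sigma M^2). \tag{11}
$$

*Proof.* The first two claims follow from (10). By (7) and Lemma 4,
$$
\partial_+A=-\tfrac38\left(A^2+K*A^2\right)+\tfrac38\left(B^2-K*B^2\right)-\tfrac54K*(AB)+O(\sigma M^2). \tag{12}
$$
We show that the two terms involving $B$ are derivatives along $X_+$, up to admissible errors.

Let $f$ be the right side of the second equation in (9). By (10) and Lemma 4, $[f]\le CM^2[B]\le C\sigma M^2$. Convolving that equation with $K'$ gives
$$
\partial_t(K'*B^2)=K*(cB^2)-cB^2+K'*f,\qquad \partial_m(K'*B^2)=K*B^2-B^2 .
$$
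The right sides are continuous, so $K'*B^2$ is $C^1$. Since $c=1+O(\sigma)$,
$$
\partial_+(K'*B^2)=-2\left(B^2-K*B^2\right)+O(\sigma M^2). \tag{13}
$$

Next, $\partial_+\eta=-B$ gives
$$
(\eta A)_t+(c\eta A)_m=-AB+\eta\,(\partial_+A+c_mA)=-AB+O(\sigma M^2).
$$
Convolving with $K$, we find that $K*(\eta A)$ is $C^1$ and
$$
\partial_+K*(\eta A)=-K*(AB)+\int K'(m-m')\big(c(m)-c(m')\big)(\eta A)(m')\,dm'+O(\sigma M^2).
$$
Here $|c(m)-c(m')|\le CM|m-m'|$ and $|\eta A|\le C\sigma M$. Therefore
$$
\partial_+K*(\eta A)=-K*(AB)+O(\sigma M^2). \tag{14}
$$

Adding $\frac3{16}$ times (13) and $-\frac54$ times (14) to (12) gives
$$\partial_+Z_+=-\tfrac38\left(A^2+K*A^2\right)+O(\sigma M^2).$$
Finally $A^2=Z_+^2+O(\sigma M^2)$. The equation for $Z_-$ follows by reflection. ∎

## 4. A Riccati lemma and the proof of Theorem 1(a)

**Lemma 7.** Let $(z_i)_{i\in I}$ be $C^1$ functions on $[0,T')$, where $T'\le\infty$. Suppose that $Y=\sup_i|z_i|$ is locally bounded and
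$$
-Y^2\le\dot z_i\le-\tfrac38z_i^2+\tfrac18Y^2\qquad\text{for all }i.
$$
Then
$$
Y(t)\le\max\left\{\frac{4Y(0)}{4+tY(0)},\ \frac4{T'-t}\right\}\le\max\left\{\frac4t,\ \frac4{T'-t}\right\}. \tag{15}
$$
If $T'<\infty$ and $Y$ is unbounded, then $Y(t)\ge1/(T'-t)$ for all $t$.

*Proof.* Put $U=\sup_iz_i$ and $N=\sup_i(-z_i)$, so that $Y=\max(U,N)$. These functions are locally Lipschitz, and $|Y'|\le Y^2$ almost everywhere. Comparison with $y'=y^2$ proves the last claim.

For small $\kappa>0$ choose $i$ with $z_i(t)\ge U(t)-\kappa^2$. Then $z_i=U(t)+O(\kappa)$ on $[t-\kappa,t]$, with a constant independent of $i$, and
$$U(t)-U(t-\kappa)\le\kappa^2+\int_{t-\kappa}^t\dot z_i .$$
Similarly, if $-z_i(t)\ge N(t)-\kappa^2$, then
$$N(t+\kappa)-N(t)\ge-\kappa^2-\int_t^{t+\kappa}\dot z_i .$$
Dividing by $\kappa$ and letting $\kappa\to0$ gives, almost everywhere,
$$
U'\le-\tfrac38U^2+\tfrac18Y^2,\qquad N'\ge\tfrac38N^2-\tfrac18Y^2 .
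$$
Since $U^2+N^2\ge Y^2$, the difference $N-U$ is nondecreasing.

Fix $t$. If $N(t)\le U(t)$, then $Y=U$ and $Y'\le-Y^2/4$ on $[0,t]$. This gives $Y(t)\le4Y(0)/(4+tY(0))$.

Otherwise $Y=N$ and $Y'\ge Y^2/4$ on $[t,T')$. Since $Y$ is finite on that interval, $Y(t)\le4/(T'-t)$. ∎

From now on put
$$z_\pm(\xi,t)=Z_\pm(X_\pm(\xi,t),t),\qquad Y(t)=\max_\pm\|z_\pm(t)\|.$$
Under (H), Lemma 6 shows that $Y=(1+O(\sigma))M$. For $\sigma_0$ small, it also shows that the family $z_\pm(\xi,\cdot)$, indexed by both the sign and $\xi$, satisfies the hypothesis of Lemma 7. Hence (H) implies
$$
M(t)\le\frac Ct+\frac C{T'-t}. \tag{16}
$$

*Proof of Theorem 1(a).* If $\delta=0$, then $d\equiv0$ by Lemma 5 and continuity. Let $\delta>0$ and put $\tau=\delta^{-2/3}\ge1$. Suppose that $d\le\sigma_0$ on a finite interval $[0,T')$. We improve this bound on three ranges of time.

For $t\le2\tau$, Lemma 5 gives $d(t)\le C\tau^{1/2}\delta$. This suffices if $T'\le2\tau$, so assume $T'>2\tau$.

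For $\tau\le t\le T'-\tau$, estimate (16) gives $M(t)\le C/\tau$ and $\int_\tau^tM^2\le C/\tau$. Since $|\partial_\pm R_\pm|=|S_m|\le CM^2$,
$$\|R_\pm(t)\mp2\|\le Cd(\tau)+C/\tau .$$
These bounds control $\eta,u,A,B$ pointwise, so $d(t)\le C(\tau^{1/2}\delta+\tau^{-1})$.

For $T'-\tau\le t<T'$, apply Lemma 5 from time $T'-\tau$. It gives $d(t)\le C(\tau\delta+\tau^{-1/2})$.

In all cases $d(t)\le C_1\delta^{1/3}$, with $C_1$ absolute. Choose $\delta_0$ so that $d(0)<\sigma_0$ and $C_1\delta_0^{1/3}<\sigma_0$. By continuity of $d$,
$$
\text{(H) holds with }T'=T\text{ and }\sigma=C_1\delta^{1/3}. \tag{17}
$$
Together with (16), this proves (a). ∎

We keep this value of $\sigma$ for the rest of the paper.

## 5. Global solutions: proof of Theorem 1(b)

Let $T=\infty$. Then $M\le C/t$ and $\|S_m\|\le C/t^2$. By (6), there are bounded functions $\rho_\pm$ such that
$$
\left|R_\pm(X_\pm(\xi,t),t)-\rho_\pm(\xi)\right|\le C/t\qquad(\xi\in\mathbb R,\ t>0). \tag{18}
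$$

**Step 1: $\rho_+$ and $\rho_-$ are nondecreasing.** For $\xi_1<\xi_2$ put
$$
D(t)=\int_{\xi_1}^{\xi_2}e^{Q_+}\,d\xi=\int_{X_+(\xi_1,t)}^{X_+(\xi_2,t)}h^{-3/4}\,dm>0 .
$$
By (6) and (8),
$$D'=\frac34\int_{X_+(\xi_1,t)}^{X_+(\xi_2,t)}h^{1/4}\,\partial_mR_+\,dm .$$
Replacing $h^{1/4}$ by its value at the left endpoint causes an error of at most $CM^2D^2$. So if $\gamma:=\rho_+(\xi_1)-\rho_+(\xi_2)\ge0$, then (18) gives
$$
D'\le-\frac\gamma2+\frac{C_2}t+C_2\frac{D^2}{t^2}, \tag{19}
$$
with $C_2$ absolute.

Suppose that $\rho_+(a)-\rho_+(b)=\gamma_0>0$ for some $a<b$. Since $c$ is bounded, the function $D$ for the pair $(a,b)$ is at most $C_3t$ for $t\ge1$, where $C_3$ depends on $a,b$. Choose an integer $n$, and then $t_0\ge1$, so that
$$
\frac{C_2C_3^2}{n^2}\le\frac{\gamma_0}{8n},\qquad \frac{C_2}{t_0}\le\frac{\gamma_0}{8n}.
$$
Divide $[a,b]$ into $n$ intervals with equal values of $D(t_0)$. At least one of them has $\gamma\ge\gamma_0/n$, and it has $D(t_0)\le C_3t_0/n$.

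For this interval, (19) gives $D'(t)\le-\gamma_0/(4n)$ whenever $t\ge t_0$ and $D(t)\le C_3t/n$. The last inequality therefore persists for all $t\ge t_0$, and $D$ eventually becomes negative. This is a contradiction.

So $\rho_+$ is nondecreasing. The reflection replaces $\rho_+(\xi)$ by $-\rho_-(-\xi)$, so $\rho_-$ is nondecreasing too.

**Step 2: the data have limits.** Let $(\bar h,\bar u)$ be the state whose Riemann invariants are $\rho_\pm(+\infty)$. It lies within $O(\sigma)$ of $(1,0)$. For each fixed $t\ge2$, (18) and $M\le C/t$ give
$$\limsup_{m\to+\infty}\bar e(m,t)\le C/t^2 .$$
Apply Lemma 5 backward from time $t$ to time $0$, with $L=t$. Since $\int w\,dm=2t$,
$$
\limsup_{a\to+\infty}\int_a^{a+1}\bar e(m,0)\,dm\le\frac Ct .
$$
Letting $t\to\infty$ shows that the left side is zero. By the Sobolev inequality on unit intervals, the data tend to $(\bar h,\bar u)$ at $+\infty$.

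Thus $R_\pm(+\infty,0)=\rho_\pm(+\infty)$. In the same way, $R_\pm(-\infty,0)=\rho_\pm(-\infty)$. Step 1 now gives the two inequalities in (b).

**Step 3: equal limits force a constant solution.** Suppose that both limits equal $(\bar h,\bar u)$. Then the monotone functions $\rho_\pm$ are constant. Hence $\bar e(m,t)\le C/t^2$ for all $m$.

Fix $s\ge0$. For $t\ge\max(2,s)$, Lemma 5 with $L=t$ gives $[\bar e(\cdot,s)]\le C/t$. Letting $t\to\infty$ gives $\bar e(\cdot,s)=0$. So the solution is constant. ∎

## 6. The blow-up rate: proof of Theorem 1(c)

Let $T<\infty$. In this section constants may depend on the solution, but not on the label $\xi$.

Write $X=X_+(\xi,t)$ and
$$\Phi(t)=\int_X^\infty e^{X-m}(A^2+B^2)\,dm .$$
Adding the two equations in (9), we obtain
$$
\Phi'=-2(cB^2)(X,t)+\int_X^\infty e^{X-m}\Big(c(X,t)(A^2+B^2)-c\,(A^2-B^2)-\frac{2(A+B)S}{h^2}\Big)dm .
$$
By (10), (17) and Lemma 4, both $\Phi$ and the last integral are bounded. Therefore
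$$
\sup_\xi\int_0^TB^2(X_+(\xi,t),t)\,dt<\infty. \tag{20}
$$
Since $\partial_+h=-B$, the depth along $X_+(\xi,\cdot)$ converges as $t\uparrow T$, uniformly in $\xi$. Call the limit $h_\xi$.

With all functions evaluated along this characteristic, define
$$
y(\xi,t)=\frac1{h_\xi}\left(A-\int_0^t\Big(\frac{3B^2}{8h}-\frac S{h^2}\Big)ds\right).
$$
By (7) and (20),
$$
A=h_\xi\,y+O(1),\qquad \dot y=-\frac{3A^2}{8hh_\xi}\le0 .
$$
In particular $A$ and $P_+$ are bounded above.

Suppose that $P_+$ is unbounded. Then the nondecreasing function $n(t)=\sup_\xi(-y(\xi,t))$ tends to infinity. Fix $\theta\in(0,1)$. There are $\Lambda>0$ and $t_\theta<T$ such that
$$
\tfrac38(1-\theta)\le-\frac d{dt}\frac1{|y|}\le\tfrac38(1+\theta)\qquad\text{whenever }t\ge t_\theta\text{ and }y\le-\Lambda .
$$
Take $t\ge t_\theta$ with $n(t)>\Lambda$.

If $y(\xi,t)\le-\Lambda$, this inequality persists, and $1/|y|$ stays positive on $[t,T)$. Hence
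$$\frac1{n(t)}\ge\tfrac38(1-\theta)(T-t).$$

Conversely, suppose that $-y(\xi,t')>n(t)$ for some $t'\in(t,T)$. Then $-y(\xi,\cdot)$ equals $n(t)$ at some time in $[t,t')$. Integrating from that time gives
$$\frac1{n(t)}-\frac1{|y(\xi,t')|}\le\tfrac38(1+\theta)(T-t).$$
Here $|y(\xi,t')|$ can be taken arbitrarily large.

Since $\theta$ is arbitrary, $(T-t)n(t)\to8/3$. As $P_+=(1+o(1))y+O(1)$ uniformly in $\xi$, this is the stated limit for $P_+$.

The same argument applies to $P_-$. By maximality, at least one of $P_\pm$ is unbounded. ∎

## 7. The lifespan: proof of Theorem 3

### The reduced equation

The substitution $r=\int_\xi^\zeta e^q$ shows that $\mathcal K_q1=1$. If $q$ varies in the direction $\varphi$, the derivative of $|r|$ is at most $|r|\,\|\varphi\|$ in absolute value. Since $\frac12\int e^{-|r|}(1+|r|)\,dr=2$, we get
$$
\|\mathcal K_qf\|\le\|f\|,\qquad \|\mathcal K_qf-\mathcal K_{\tilde q}f\|\le2\|f\|\,\|q-\tilde q\| . \tag{21}
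$$
So the vector field in (3) is Lipschitz on bounded sets. The maximal solution exists and is unique, and $\|p\|$ is unbounded if its lifespan is finite.

The scaling in (4) is immediate. The bounds in (4), which correspond to those in [GJCP], follow from
$$-\tfrac34\|p\|^2\le\dot p\le-\tfrac38p^2 .$$
If $p_0\not\equiv0$ and $p_0(\xi_0)\le0$, then $\dot p(\xi_0,0)<0$. So $p(\xi_0,\cdot)$ becomes negative, and $\mathcal T[p_0]<\infty$.

### Comparison with the full system

If $M_0=0$, then $Y(0)=0$ and $|Y'|\le Y^2$ give $Y\equiv0$, and all lifespans are infinite. Assume $M_0>0$.

A change of variables gives $(K*Z_\pm^2)(X_\pm,t)=\mathcal K_{\log J_\pm}(z_\pm^2)$, and $\log J_\pm=Q_\pm+O(\sigma)$. By (8), (11) and (21),
$$
\begin{aligned}
\dot z_\pm&=-\tfrac38\left(z_\pm^2+\mathcal K_{Q_\pm}(z_\pm^2)\right)+O(\sigma Y^2),& z_\pm(0)&=p_0^\pm+O(\sigma M_0),\\
\dot Q_\pm&=\tfrac34z_\pm+O(\sigma Y),& Q_\pm(0)&=O(\sigma).
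\end{aligned}\tag{22}
$$
Both (3) and (22) keep their form if we multiply time by $M_0$ and divide $z_\pm$ and $p$ by $M_0$. We may therefore assume $M_0=1$. Then $Y(0)\le2$.

Let $(p_\pm,q_\pm)$ solve (3) with data $p_0^\pm$, and put
$$
\tilde Y=\max_\pm\|p_\pm\|,\qquad \tilde T=\min(T_+,T_-),\qquad T_1=\min(T,\tilde T),\qquad T_2=\max(T,\tilde T).
$$
Lemma 7 applies to $Y$ on $[0,T)$ and to $\tilde Y$ on $[0,\tilde T)$. Each of these functions is unbounded if its interval is finite. It follows that $T_1\ge\frac12$ and
$$
Y,\tilde Y\le4\omega\quad\text{on }[0,T_1),\qquad \omega(t):=\frac1{1+t}+\frac1{T_1-t}.
$$

Set $E_1=\max_\pm\|z_\pm-p_\pm\|$ and $E_2=\max_\pm\|Q_\pm-q_\pm\|$. These functions are locally Lipschitz. By (3), (21) and (22), almost everywhere
$$
E_1'\le C(\omega E_1+\omega^2E_2+\sigma\omega^2),\qquad E_2'\le C(E_1+\sigma\omega).
$$
Let $F=E_1/\omega+E_2+\sigma$. Since $|\omega'|\le\omega^2$, we have $F'\le k\omega F$ for an absolute constant $k\ge1$. Also $F(0)\le C\sigma$.

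Put $\lambda=\sigma^{1/(4k)}$. By (17), $\lambda\le C\delta^\beta$ with $\beta=1/(12k)$. Decrease $\delta_0$ so that $\lambda\le1/201$.

If $T_1\ge1/\lambda$, then $|1/T-1/\tilde T|\le\lambda$, as required. Otherwise put $t_1=(1-\lambda)T_1$. Gronwall's inequality gives
$$
F(t_1)\le C\sigma\Big(\frac{1+t_1}\lambda\Big)^k\le C\sigma\lambda^{-2k}=C\sigma^{1/2}.
$$
Since $\omega(t_1)\le2/(\lambda T_1)$, for small $\delta_0$ we have
$$
E_1(t_1)\le\frac1{50\lambda T_1},\qquad \frac4{t_1}\le\frac1{50\lambda T_1}. \tag{23}
$$

One of $Y,\tilde Y$ is unbounded on $[0,T_1)$. By Lemma 7, its value at $t_1$ is at least $1/(\lambda T_1)$. By (23), both $Y(t_1)$ and $\tilde Y(t_1)$ are then at least $1/(2\lambda T_1)$, which exceeds $4/t_1$. Applying (15) to the one with lifespan $T_2$ gives
$$
T_2-t_1\le8\lambda T_1 . \tag{24}
$$
Thus $T_2-T_1\le7\lambda T_1$, and
$$\Big|\frac1T-\frac1{\tilde T}\Big|\le\frac{7\lambda}{T_2}\le14\lambda .$$
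This proves the first assertion.

### Which family breaks

Suppose that $1/T_+-1/T_->400\lambda$. Then $T_1\le T_+<1/\lambda$, so (23) and (24) hold and $T<\infty$. Moreover
$$T_--T_1\ge T_1^2\Big(\frac1{T_1}-\frac1{T_-}\Big)\ge200\lambda T_1 .$$
Apply Lemma 7 to $p_-$ alone on $[0,T_-)$. It gives $\|p_-(t_1)\|\le1/(50\lambda T_1)$. By (23) and (24), the function $Y_-=\|z_-\|$ satisfies
$$
Y_-(t_1)\le\frac1{25\lambda T_1}<\frac1{2(T-t_1)} .
$$

For $t\ge t_1$ we have $T-t\le t$, so (15) gives $Y\le4/(T-t)$. By (22), almost everywhere on $[t_1,T)$,
$$
Y_-'\le\tfrac34Y_-^2+\frac{C\sigma}{(T-t)^2}.
$$
For small $\sigma$, the function $1/(2(T-t))$ is a supersolution. Hence $Y_-\le1/(2(T-t))$ on $[t_1,T)$.

Products of a time and a slope are unchanged by our rescaling. So Lemma 6 gives
$$(T-t)\|P_-(t)\|\le\tfrac12+O(\sigma)<\tfrac83$$
for $t$ near $T$. By Theorem 1(c), $P_-$ is bounded. The other case follows by reflection. ∎
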